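\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QSym}{\mathsf{QSym}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Symmetric chromatic quasisymmetric functions\\ beyond unit interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillespie, Pappe, and Salois asked whether the chromatic quasisymmetric function
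of an ordered graph is $e$-positive whenever it is symmetric. Besides natural
unit interval graphs, the only connected symmetric examples known are their mixed
mountain graphs. We prove that all mixed mountain graphs are $e$-positive, and
compute their expansions by a subtraction-free recursion. Using the Hopf algebra
of ordered graphs, we also show that there are no further symmetric examples in a
class that includes every connected graph within one edge of a natural unit
interval graph. The question remains open for general ordered graphs.
\end{abstract}

\section{Introduction}

This note is about the ordered graphs whose chromatic quasisymmetric function
happens to be symmetric. We settle $e$-positivity for the one known family where
it was open, and we rule out further families in a large class of graphs.

Write $[c,v]=\{c,c+1,\dots,v\}$ and $[n]=[1,n]$. Set $[n]_q=1+q+\dots+q^{n-1}$
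and $[n]_q!=[1]_q\cdots[n]_q$. An \defn{ordered graph} is a finite simple graph
with totally ordered vertices, usually taken to be $[n]$. We write $u\sim v$ when
$u$ and $v$ are adjacent. An edge $\{u<v\}$ is an \defn{ascent} of a coloring
$\kappa$ by positive integers if $\kappa(u)<\kappa(v)$, and a \defn{descent} if
$\kappa(u)>\kappa(v)$.

\begin{definition}[Shareshian and Wachs \cite{SW}]
The \defn{chromatic quasisymmetric function} of an ordered graph $G$ is
$X_G(q)=\sum_\kappa q^{\asc(\kappa)}\prod_v x_{\kappa(v)}$, summed over proper
colorings.
\end{definition}

A symmetric function is \defn{$e$-positive} if it lies in
$\NN[q][e_1,e_2,\dots]$, where $e_j$ is the $j$th elementary symmetric function.

\begin{definition}
An edge $\{c<v\}$ is \defn{exceptional} if $[c,v]$ is not a clique. Two edges
$\{c<v\}$ and $\{c'<v'\}$ \defn{overlap} if $c<v'$ and $c'<v$. An ordered graph
with no exceptional edges is a \defn{natural unit interval graph}.
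\end{definition}

For natural unit interval graphs, Shareshian and Wachs proved that $X_G(q)$ is
symmetric and conjectured that it is $e$-positive. Hikita \cite{Hikita} proved
the case $q=1$, and a recent preprint of OpenAI \cite{OpenAI} proves
$e$-positivity over $\NN[q]$.

These are not the only symmetric examples. Ellzey and Wachs \cite{EW} showed that
the cycle with edges $\{i,i+1\}$ and $\{1,n\}$ is symmetric and $e$-positive.
Gillespie, Pappe, and Salois \cite{GPS} extended the symmetry to the following
family. Let $K_r$ be the complete graph on $[r]$, and let $K_r^-$ be $K_r$ with
the edge $\{1,r\}$ removed.

\begin{definition}[\cite{GPS}]
Fix $k\ge2$. A \defn{$k$-range} is formed from a nonempty sequence of copies of
$K_k$ and $K_{k+1}^-$, called its \defn{mountains}, by identifying the last vertex
of each with the first vertex of the next. A \defn{mixed mountain graph} is formed
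from a $k$-range whose first and last vertices are not adjacent by adding an edge
between them.
\end{definition}

\begin{example}
For $k=2$ one obtains the cycles above. Two copies of $K_3$ give the graph on
$[5]$ with triangles $123$ and $345$ and the extra edge $\{1,5\}$.
\end{example}

A computer search in \cite{GPS} found no other connected symmetric examples with
at most eight vertices. The mixed mountain graphs that could be computed there
were all $e$-positive. The authors asked whether more families exist, and posed
the following.

\begin{question}[{\cite[Question~1.3]{GPS}}]\label{ques}
If $X_G(q)$ is symmetric, must it be $e$-positive?
\end{question}

Our first result answers this for mixed mountain graphs.

\begin{theorem}\label{thmA}
If $G$ is a mixed mountain graph then $X_G(q)$ is $e$-positive.
\end{theorem}

At $q=1$ this is a case of Vailaya's theorem on proper circular arc graphs
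\cite{Vailaya}. The $q$-analogue for the ranges themselves is covered by
\cite{OpenAI}; see also Tom's formulas for chains of cliques \cite{Tom}. Neither
result controls the extra edge for general $q$. As far as we know,
Theorem~\ref{thmA} was previously established as a general statement only for
$k=2$.

Our second result is a converse. Earlier classifications treated paths and stars
\cite{Aetal}, and then trees and cycles \cite{GPS}.

\begin{theorem}\label{thmB}
Let $G$ be a connected ordered graph such that either
\begin{enumerate}
\item[(a)] no two exceptional edges of $G$ overlap, or
\item[(b)] $G$ is formed by deleting one edge from a natural unit interval graph.
\end{enumerate}
Then $X_G(q)$ is symmetric if and only if $G$ is a natural unit interval graph or
a mixed mountain graph.
\end{theorem}

Class (a) contains all previously known connected symmetric examples. It also
contains every connected graph formed by adding one edge to a natural unit
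interval graph. Combining both theorems with Theorem~\ref{known} below gives:

\begin{corollary}\label{cor}
Question~\ref{ques} has a positive answer for every ordered graph whose connected
components each satisfy (a) or (b).
\end{corollary}

We do not answer Question~\ref{ques} for all ordered graphs.
Remark~\ref{limit} shows where our method stops.

The approach to Theorem~\ref{thmB} resembles that of Marberg \cite{Marberg}, who realizes
$X_G(q)$ and its relatives as canonical morphisms out of Hopf algebras of graphs.
He determines when a $K$-theoretic analogue of $X_G(q)$ is symmetric by moving one
part through a composition and comparing coefficients at $q=0$. For $X_G(q)$
itself, similar extreme comparisons in \cite{GPS} force a Hamiltonian path. We
instead compare coefficients at the first power of $q$ that detects an exceptional
edge. This power turns out to be the size of a minimum cut.

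Section~\ref{back} collects preliminaries. Theorem~\ref{thmA} is proved in
Section~\ref{pos} and Theorem~\ref{thmB} in Section~\ref{class}.

\section{Background}\label{back}

\subsection{Descents and known results}

It is convenient to work with
$Y_G=\sum_\kappa q^{\des(\kappa)}\prod_v x_{\kappa(v)}$. In any finite set of
variables, reversing the colors exchanges $X_G(q)$ and $Y_G$. So one is symmetric
exactly when the other is, and then they are equal. Reversing the vertex order
also exchanges them, and therefore preserves symmetry.

For a set of vertices $A$, let $Y_A$ be the function of the induced subgraph and
put $\Gamma_A=Y_A|_{q=0}$. Then $\Gamma_A$ is nonzero with nonnegative
coefficients. It equals $e_{|A|}$ if consecutive elements of $A$ are adjacent. It
has a monomial divisible by $x_1^2$ if two elements of $A$ have no smaller
neighbor in $A$.

\begin{theorem}\label{known}
Let $G$ be an ordered graph on $[n]$.
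\begin{enumerate}
\item[(a)] If $G$ is a natural unit interval graph then $X_G(q)$ is symmetric
\cite[Thm.~4.5]{SW} and $e$-positive \cite{OpenAI}.
\item[(b)] If $X_G(q)$ is symmetric then so is the function of each connected
component of $G$ \cite[Cor.~1.5]{GPS}.
\item[(c)] If $G$ is connected and $X_G(q)$ is symmetric then $i\sim i+1$ for all
$i\in[n-1]$ \cite[\S4]{GPS}.
\end{enumerate}
\end{theorem}

We call the edges in (c) \defn{path edges}. The result from \cite{OpenAI} is used
only in Corollary~\ref{cor}.

\subsection{The Hopf algebra of ordered graphs}

Given an ordered partition $(A_1,\dots,A_r)$ of the vertices, let
$\des(A_1,\dots,A_r)$ count the edges whose smaller endpoint lies in a later block
than their larger endpoint. Ordered graphs span a Hopf algebra with disjoint union
as product and with coproduct
\[
G\mapsto\sum_{L\sqcup R=V(G)}q^{\des(L,R)}\,G|_L\otimes G|_R .
\]
The map $G\mapsto Y_G$ is its canonical morphism to the quasisymmetric functions
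$\QSym$; see \cite{ABS} and \cite[\S4.1]{Marberg}, where ascents are used.

We need the part of the iterated coproduct with a prescribed middle factor. For
$\tau\subseteq V(G)$, define
\[
\Phi^G_\tau=\sum_{L\sqcup R=V(G)\setminus\tau}q^{\des(L,\tau,R)}\,Y_L\otimes Y_R
\in(\QSym\otimes\QSym)[q].
\]
The \defn{position} of a homogeneous term $f\otimes g$ is the degree of $f$.

Suppose $G$ is the union of induced subgraphs $B$ and $O$, and that $\tau$
contains all of their common vertices. Then the sum defining $\Phi^G_\tau$
factors:
\begin{equation}\label{factor}
\Phi^G_\tau=\Phi^B_{\tau\cap V(B)}\cdot\Phi^O_{\tau\cap V(O)}.
\end{equation}

\section{Positivity for mixed mountain graphs}\label{pos}

\subsection{Transfer matrices}

Fix $k\ge2$ and use the colors $[N]$, so that $e_j=e_j(x_1,\dots,x_N)$. For an
ordered graph $H$ on $[r]$ with $r\ge2$, define an $N\times N$ matrix by
\[
\mathsf M_H(a,b)=\sum_\kappa q^{\des(\kappa)}x_{\kappa(2)}\cdots x_{\kappa(r)},
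\]
summing over proper colorings with $\kappa(1)=a$ and $\kappa(r)=b$. Gluing the
last vertex of one graph to the first vertex of another multiplies these matrices.

At $q=1$, Tom and Vailaya \cite{TV} encode such gluings by different matrices.
The commuting family below is modeled on the twisted transfer matrices of the
six-vertex model, but we need nothing from that theory.

Let $E(z)=\prod_{j\in[N]}(1+zx_j)$ and $E_a(z)=E(z)/(1+zx_a)$. Define
\begin{align*}
f_{ab}(z)&=\prod_{a<j<b}(1+zx_j)\prod_{j\notin[a,b]}(1+qzx_j)&&\text{for }a<b,\\
g_{ab}(z)&=\prod_{b<j<a}(1+qzx_j)\prod_{j\notin[b,a]}(1+zx_j)&&\text{for }a>b.
\end{align*}
Let $T(z)=\sum_{j\ge0}T_jz^j$ be the matrix whose $(a,b)$ entry is
\[
\begin{cases}
zx_bf_{ab}(z)&\text{if }a<b,\\
q^{k-1}zx_b\,g_{ab}(z)&\text{if }a>b,\\
\bigl(E_a(qz)-q^{k-1}E_a(z)\bigr)/(1-q)&\text{if }a=b.
\end{cases}
\]
In particular $T_0=[k-1]_q\,I$. Finally set
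\[
d(z)=\sum_{j\ge0}d_jz^j=\frac{E(qz)-q^{k-1}E(z)}{1-q},
\]
so that
\begin{equation}\label{signs}
d_j=\begin{cases}
q^j[k-1-j]_q\,e_j&\text{if }j\le k-1,\\
-q^{k-1}[j-k+1]_q\,e_j&\text{if }j\ge k-1.
\end{cases}
\end{equation}

\begin{lemma}\label{mount}
One has $\mathsf M_{K_k}=[k-2]_q!\,T_{k-1}$ and
$\mathsf M_{K_{k+1}^-}=[k-1]_q!\,(T_k-d_kI)$.
\end{lemma}

\begin{proof}
Color the first and last vertices by $a$ and $b$, and let $p$ be the number of
interior vertices. The interior is a clique, so the arrangements of a fixed set of
$p$ colors on it contribute $[p]_q!$.

An interior vertex of color $j$ makes one descent with the first vertex if $a>j$,
and one with the last vertex if $j>b$. The interior therefore contributes $[p]_q!$
times the coefficient of $z^p$ in $f_{ab}(z)$, $g_{ab}(qz)$, or $E_a(qz)$,
according to whether $a<b$, $a>b$, or $a=b$.

For $K_k$ we have $p=k-2$. The edge between the ends forbids $a=b$ and adds a
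factor $q$ when $a>b$. This matches $T_{k-1}$, whose diagonal is zero.

For $K_{k+1}^-$ we have $p=k-1$, and the off-diagonal entries match $T_k$. Let
$e_j^{(a)}$ denote $e_j$ with $x_a$ omitted. The $(a,a)$ entry of $T_k-d_kI$ is
$q^{k-1}(e_k-e_k^{(a)})=q^{k-1}x_ae_{k-1}^{(a)}$, as required.
\end{proof}

\begin{lemma}\label{resolvent}
There is a matrix $Z$, independent of $z$, with $T(z)=d(z)(I+zZ)^{-1}$.
\end{lemma}

\begin{proof}
Let $Z_+$ be upper triangular with diagonal entries $qx_a$ and with $(a,b)$ entry
$(q-1)x_b$ for $a<b$. Let $Z_-$ be lower triangular with diagonal entries $x_a$
and with $(a,b)$ entry $(1-q)x_b$ for $a>b$.

Summing over increasing chains from $a$ to $b$ shows that, for $a<b$, the $(a,b)$
entry of $(I+zZ_+)^{-1}$ is
\[
\frac{(1-q)zx_b}{(1+qzx_a)(1+qzx_b)}
\prod_{a<j<b}\Bigl(1+\frac{(1-q)zx_j}{1+qzx_j}\Bigr)
=\frac{(1-q)zx_bf_{ab}(z)}{E(qz)}.
\]
In the same way, for $a>b$ the $(a,b)$ entry of $(I+zZ_-)^{-1}$ is
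$(q-1)zx_bg_{ab}(z)/E(z)$. The determinants of $I+zZ_+$ and $I+zZ_-$ are $E(qz)$
and $E(z)$. Hence
\begin{align*}
(1-q)T(z)&=\adj(I+zZ_+)-q^{k-1}\adj(I+zZ_-),\\
(1-q)d(z)&=\det(I+zZ_+)-q^{k-1}\det(I+zZ_-).
\end{align*}

Every entry in column $b$ of $Z_--Z_+$ equals $(1-q)x_b$, so this difference has
rank one. All minors of $I+zZ$ are therefore affine functions of $Z$ on the line
through $Z_+$ and $Z_-$. Take $Z=(Z_+-q^{k-1}Z_-)/(1-q^{k-1})$. Then
$\adj(I+zZ)=T(z)/[k-1]_q$ and $\det(I+zZ)=d(z)/[k-1]_q$.
\end{proof}

\begin{lemma}\label{product}
For all $i,j\ge0$ it holds that
\[
T_iT_j=\sum_{0\le r\le\min(i,j)}d_rT_{i+j-r}
-\sum_{\max(i,j)<r\le i+j}d_rT_{i+j-r}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{resolvent} gives
\[
T(z)T(w)=\frac{z\,d(w)T(z)-w\,d(z)T(w)}{z-w}
=\sum_{r,s\ge0}d_rT_s\,\frac{z^{s+1}w^r-z^rw^{s+1}}{z-w}.
\]
The last fraction is $\sum_{i=r}^sz^iw^{r+s-i}$ if $r\le s$, and is
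$-\sum_{i=s+1}^{r-1}z^iw^{r+s-i}$ if $r>s$. Now extract the coefficient of
$z^iw^j$.
\end{proof}

\subsection{The elementary expansion}

The following statement contains Theorem~\ref{thmA}. It also gives a new proof of
the symmetry established in \cite[Thm.~1.8]{GPS}.

\begin{theorem}\label{formula}
Let $H$ be a $k$-range on $[n]$. Lemmas~\ref{mount} and~\ref{product} produce an
expansion $\mathsf M_H=\sum_jc_jT_j$ whose coefficients $c_j$ are $e$-positive and
independent of $N$. If $1\not\sim n$ in $H$ and $G$ is the associated mixed
mountain graph, then
\[
X_G(q)=\sum_{j\ge1}c_j\gamma_j\,e_{j+1}\qquad\text{where}\qquad
\gamma_j=\sum_{i=0}^{j-1}\Bigl((i+1)q^i+(j-i)q^{k+i}\Bigr).
\]
\end{theorem}

\begin{proof}
Say that a combination $\sum_jc_jT_j$ is \defn{positive} if every $c_j$ is
$e$-positive. The matrix of a single mountain is positive, since
\[
\mathsf M_{K_{k+1}^-}=[k-1]_q!\,T_k+[k-2]_q!\,q^{k-1}e_kT_0.
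\]
By \eqref{signs}, $d_r$ is $e$-positive for $r\le k-1$ and $-d_r$ is $e$-positive
for $r\ge k-1$. So Lemma~\ref{product} expands $T_{k-1}T_j$ positively.

In the expansion of $T_kT_j$, the only negative term is $d_kT_j$, which occurs
when $j\ge k$. This term cancels in $(T_k-d_kI)T_j$. When $j<k$, the added term
$-d_kT_j$ is positive. Thus multiplying by the matrix of either mountain preserves
positivity. None of these rules involves $N$, so the first claim follows by
induction.

The extra edge of $G$ gives
\[
Y_G(x_1,\dots,x_N)=\sum_{a<b}x_a\mathsf M_H(a,b)+q\sum_{a>b}x_a\mathsf M_H(a,b).
\]
The sum $\sum_{a<b}x_aT_j(a,b)$ is the coefficient of $z^{j-1}$ in
$\sum_{a<b}x_ax_bf_{ab}(z)$. Its monomials are squarefree of degree $j+1$. Each
arises once for every pair $a<b$ of its indices, with weight $q^i$ when $i$ of its
indices lie outside $[a,b]$. There are $i+1$ such pairs.

For $g_{ab}$, the exponent instead counts the indices strictly between $a$ and
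$b$, and $j-i$ pairs have exponent $i$. Therefore
\[
\sum_{a<b}x_aT_j(a,b)=e_{j+1}\sum_{i=0}^{j-1}(i+1)q^i,\qquad
\sum_{a>b}x_aT_j(a,b)=q^{k-1}e_{j+1}\sum_{i=0}^{j-1}(j-i)q^i .
\]
This proves the formula for $Y_G$ for every $N$. In particular $Y_G$ is symmetric,
so it equals $X_G(q)$.
\end{proof}

\begin{example}
For the $4$-cycle we have $k=2$ and $T_1^3=T_3+qe_2T_1+q[2]_qe_3T_0$, so
\[
X_G(q)=(1+2q+6q^2+2q^3+q^4)e_4+(q+q^3)e_2^2 .
\]
For two triangles we have $k=3$ and
$T_2^2=[2]_qT_4+qe_1T_3+q^2e_3T_1+q^2[2]_qe_4T_0$, so
\[
X_G(q)=(1+q)\gamma_4\,e_5+q\gamma_3\,e_4e_1+(q^2+q^5)\,e_3e_2 .
\]
At $q=1$ this is $40e_5+12e_4e_1+2e_3e_2$.
\end{example}

\section{Classifying symmetry}\label{class}

The ``if'' direction of Theorem~\ref{thmB} follows from
Theorems~\ref{known}(a) and~\ref{formula}. The converse needs three lemmas.

\subsection{Forks and claws}

An induced path on three vertices is a \defn{fork} if its center is its smallest
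vertex, and a \defn{cofork} if its center is its largest. In either case the
smallest and largest vertices form an exceptional edge, and we say that the triple
\defn{belongs} to this edge. A \defn{claw of type $i$} is an induced $K_{1,3}$
with exactly $i$ leaves smaller than its center.

Define the following sums:
\begin{itemize}
\item $F(G)$ and $F'(G)$ are the sums of $\Phi^G_\tau$ over all forks and all
coforks, respectively;
\item $J(G)$ and $J'(G)$ are the sums of $\Phi^G_{\tau\cup\{z\}}$, where $\tau$ is
a fork or a cofork, respectively, and $z\notin\tau$ has no neighbor in $\tau$;
\item $C_i(G)$ is the sum of $\Phi^G_\sigma$ over all claws $\sigma$ of type $i$.
\end{itemize}

\begin{lemma}\label{ident}
If $Y_G$ is symmetric then $F(G)=F'(G)$ and
\[
(1-q^2)\bigl(J(G)-J'(G)\bigr)+\sum_{i=0}^3(q^i-q^{3-i})\,C_i(G)=0.
\]
\end{lemma}

\begin{proof}
Write $M_\alpha$ for the monomial quasisymmetric functions. Fix compositions
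$\alpha,\beta$ and $m\in\{2,3\}$. We compare the coefficients of
$M_{(\alpha,1,m,\beta)}$ and $M_{(\alpha,m,1,\beta)}$ in $Y_G$.

Group the colorings by the set $\sigma$ of $m+1$ vertices receiving the two middle
colors. Each group contributes the coefficient of $M_\alpha\otimes M_\beta$ in
$\Phi^G_\sigma$, times a weight recording the descents inside $\sigma$.

The vertex that forms a color class by itself must meet every edge inside
$\sigma$. If $\sigma$ has no edges, both weights are $m+1$. If it has one edge,
both are $1+q$. Otherwise the edges of $\sigma$ form a star, and its center is that
vertex. If the center has $i$ smaller and $i'$ larger neighbors in $\sigma$, then
the two weights are $q^i$ and $q^{i'}$.

For $m=2$ the difference of the coefficients is therefore read off from
$(1-q^2)(F(G)-F'(G))$. For $m=3$ it is read off from the displayed expression.
\end{proof}

\subsection{Minimum cuts}

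Let $H$ be an ordered graph on $[c,v]$ with $c<v$. A \defn{cut} is a set $S$ with
$c\in S\subseteq[c,v-1]$. Let $\delta(S)$ count the edges of $H$ that \defn{leave}
$S$, meaning that the smaller endpoint is in $S$ and the larger one is not. A cut
is \defn{minimum} if it minimizes $\delta$. We write
\[
S^\circ=S\setminus\{c\}\qquad\text{and}\qquad \overline S=[c+1,v-1]\setminus S.
\]

\begin{lemma}\label{cuts}
Suppose $H$ is a natural unit interval graph containing all path edges, and let
$\mu$ be the minimum of $\delta$. If $H$ has a minimum cut of each cardinality
$1,\dots,v-c$, then $H$ is a $(\mu+1)$-range.

In this case each minimum cut consists of an interval $[c,j]$, where $j$ is the
first vertex of a mountain, together with some interior vertices of that mountain.
In particular, consecutive elements of a minimum cut are adjacent.
\end{lemma}

\begin{proof}
Since $\delta(\{c\})=\mu$, the neighbors of $c$ are $c+1,\dots,c+\mu$. If $v=c+1$
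then $H=K_2$ and $\mu=1$.

Otherwise choose a minimum cut $\{c,w\}$. Adding $w$ to $\{c\}$ removes at most one
leaving edge, and it adds one for each larger neighbor of $w$. So $w\sim c$, and
$j:=w+1$ is the only larger neighbor of $w$. As $H$ has no exceptional edges, no
vertex in $[c,w]$ has a neighbor beyond $j$. Thus $w\le c+\mu\le j$.

If $j=c+\mu$ then $[c,j]$ induces $K_{\mu+1}$. If $j=c+\mu+1$ then the inequality
$\delta([c,w])\ge\mu$ forces all $\mu$ vertices of $[c+1,w]$ to be adjacent to $j$,
so $[c,j]$ induces $K_{\mu+2}^-$. If $j=v$ we are done.

Assume $j<v$ and let $H'$ be the subgraph on $[j,v]$. A cut $S'$ of $H'$ has the
same leaving edges as the cut $[c,j]\cup S'$ of $H$, so it has at least $\mu$ of
them. Let $S$ be a minimum cut of $H$.
\begin{itemize}
\item If $j\in S$, then at least $\mu$ edges of $H'$ leave $S$. So no path edge
inside $[c,j]$ leaves $S$, which means that $[c,j]\subseteq S$.
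\item If $j\notin S$, then at least $\mu$ edges inside $[c,j]$ leave $S$. So no
path edge of $H'$ leaves $S$, which means that $S\subseteq[c,j-1]$.
\end{itemize}
It follows that $H'$ has a cut with $\delta=\mu$ of every possible cardinality.
Both claims now follow by induction.
\end{proof}

Now let $G$ be an ordered graph on $[n]$ containing all path edges, and let
$e=\{c<v\}$ be exceptional. By a cut \defn{for $e$} we mean a cut of
$G|_{[c,v]}$ with the edge $e$ removed. Let $\mu(e)$ be the minimum of $\delta$ on
these cuts.

Let $F_e$ and $F'_e$ be the parts of $F(G)$ and $F'(G)$ belonging to $e$. Put
$P=[1,c-1]$ and $Q=[v+1,n]$. For a set $A$, let $\min_G A$ and $\max_G A$ be its
sets of elements with no smaller, respectively larger, neighbor in $A$.

\begin{lemma}\label{lowest}
One has $(1-q)(F_e-F_e')=q^{\mu(e)}(\Sigma_e-\Sigma'_e)+O(q^{\mu(e)+1})$, where
\[
\Sigma_e=\sum_S\sum_{w\in\min_GS^\circ}
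\Gamma_{P\cup\overline S}\otimes\Gamma_{(S^\circ\setminus w)\cup Q},\qquad
\Sigma'_e=\sum_S\sum_{w\in\max_G\overline S}
\Gamma_{P\cup(\overline S\setminus w)}\otimes\Gamma_{S^\circ\cup Q},
\]
and $S$ runs over the minimum cuts for $e$. All terms of $\Sigma_e$ and
$\Sigma'_e$ have positions in $[c-1,v-3]$.
\end{lemma}

\begin{proof}
For $c<w<v$ and $L\sqcup R=[n]\setminus\{c,w,v\}$, consider
\[
\Bigl(q^{\des(L,\{c,v\},\{w\},R)}-q^{\des(L,\{w\},\{c,v\},R)}\Bigr)Y_L\otimes Y_R .
\]
The first exponent exceeds $\des(L,\{c,w,v\},R)$ by one if $w\sim v$, and
otherwise equals it. The same holds for the second exponent with $w\sim c$.
Summing over $w$, $L$, and $R$ therefore gives $(1-q)(F_e-F'_e)$.

To bound the first exponent, let $S=\{c,w\}\cup(R\cap[c,v])$. Every edge counted by
$\delta(S)$ is a descent. The only other descents inside $[c,v]$ join $w$ to a
smaller element of $S^\circ$.

If a vertex of $P$ lies in $R$, or a vertex of $Q$ lies in $L$, then some path edge
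not contained in $[c,v]$ is a further descent. If instead $P\subseteq L$ and
$Q\subseteq R$, then no edge meeting $P\cup Q$ is a descent.

So the first exponent is at least $\mu(e)$. Equality holds exactly when $S$ is a
minimum cut, $w\in\min_GS^\circ$, $P\subseteq L$, and $Q\subseteq R$. This gives
$\Sigma_e$. The second exponent is handled in the same way, using the cut
$S=\{c\}\cup(R\cap[c,v])$. The range of positions is clear from the formulas.
\end{proof}

\subsection{Nonoverlapping exceptional edges}

\begin{proof}[Proof of Theorem~\ref{thmB}(a)]
Suppose $G$ satisfies (a), that $Y_G$ is symmetric, and that $G$ has an exceptional
edge. By Theorem~\ref{known}(c), $G$ contains all path edges.

For an exceptional edge $e=\{c<v\}$, let $B_e=G|_{[c,v]}$, and let $O_e$ be the
subgraph induced on $[1,c]\cup[v,n]$. By (a), removing $e$ from $B_e$ leaves a
natural unit interval graph. Call $e$ \defn{settled} if $B_e$ is a mixed mountain
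graph and no vertex of $[c+1,v-1]$ has a neighbor outside $[c,v]$.

If $e$ is settled then $Y_{B_e}$ is symmetric by Theorem~\ref{formula}. So
\eqref{factor} and Lemma~\ref{ident} give
\begin{equation}\label{cancel}
F_e-F'_e=\bigl(F(B_e)-F'(B_e)\bigr)\,\Phi^{O_e}_{\{c,v\}}=0.
\end{equation}

\medskip\noindent\emph{Step 1: every exceptional edge is settled.}
If not, choose an unsettled edge $e=\{c<v\}$ with $\mu(e)$ as small as possible.
By Lemma~\ref{ident} and \eqref{cancel}, the differences $F_{e'}-F'_{e'}$ sum to
zero over the unsettled edges $e'$. The intervals of positions in
Lemma~\ref{lowest} are disjoint for distinct exceptional edges. Taking the
coefficient of $q^{\mu(e)}$ therefore gives $\Sigma_e=\Sigma'_e$.

Let $m=v-c-1$ and fix $0\le s<m$. Consider the terms whose second tensor factor has
degree $s+|Q|$. In $\Sigma_e$ they come from the minimum cuts with $|S^\circ|=s+1$.
In $\Sigma'_e$ they come from those with $|S^\circ|=s$. Each such cut contributes
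something nonzero with nonnegative coefficients.

So minimum cuts of one of these sizes exist exactly when those of the other do,
and hence they exist in every size. By Lemma~\ref{cuts}, $B_e$ is a mixed mountain
graph.

The underlying range has at least two mountains, since otherwise $[c,v]$ would be a
clique. Moreover $c+1\not\sim v$. Indeed, otherwise the last mountain would be a
clique starting at $c+1$, which forces $k=2$ and makes $[c,v]$ a triangle.

Suppose a vertex of $[c+1,v-1]$ has a neighbor in $Q$. By (a), every edge from
$[c+1,v-1]$ to $Q$ spans a clique. Hence $v-1\sim v+1$, and the neighbors of $v+1$
in $[c+1,v-1]$ form a final segment consisting of neighbors of $v$.

Call a minimum cut $S$ \defn{detached} if $S^\circ$ contains no neighbor of $v+1$.
The cut with $|S^\circ|=m$ is not detached. A minimum cut with $|S^\circ|=1$ is
detached, because by Lemma~\ref{cuts} its extra vertex is either $c+1$ or an
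interior vertex of the first mountain. Let $s$ be the largest value of $|S^\circ|$
over detached cuts, so that $1\le s<m$.

If $S$ is a minimum cut with $|S^\circ|=s+1$, then consecutive elements of
$S^\circ\cup Q$ are adjacent. So the corresponding term of $\Sigma_e$ has second
factor $e_{s+|Q|}$, which is squarefree.

A detached cut with $|S^\circ|=s$ contributes to $\Sigma'_e$ a term with second
factor $\Gamma_{S^\circ\cup Q}$, of the same degree. Neither the least element of
$S^\circ$ nor $v+1$ has a smaller neighbor in $S^\circ\cup Q$. So this factor has a
monomial divisible by $x_1^2$, which contradicts $\Sigma_e=\Sigma_e'$.

Thus no vertex of $[c+1,v-1]$ has a neighbor in $Q$. Reversing the vertex order
preserves our hypotheses, the settled edges, and the numbers $\mu(e)$. So no such
vertex has a neighbor in $P$ either. This makes $e$ settled, a contradiction.

\medskip\noindent\emph{Step 2: $\{1,n\}$ is exceptional.}
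We first describe the claws of $G$. The larger neighbors joined to a given vertex
by nonexceptional edges form a clique, and by (a) there is at most one other larger
neighbor. The same holds for smaller neighbors. So every claw has type $1$ or $2$.

Since all exceptional edges are settled, and no edge joins the two sides of one,
the claws are exactly the following:
\begin{itemize}
\item type $1$: a fork belonging to some $e=\{c<v\}$, together with a neighbor
$y<c$ of $c$;
\item type $2$: a cofork belonging to some $e=\{c<v\}$, together with a neighbor
$y>v$ of $v$.
\end{itemize}
For the same reason, each $B_e$ has no claws. So Lemma~\ref{ident} gives both
$F(B_e)=F'(B_e)$ and $J(B_e)=J'(B_e)$.

By \eqref{factor}, the triples belonging to $e$ contribute to $J(G)-J'(G)$ the
amount
\[
\bigl(J(B_e)-J'(B_e)\bigr)\Phi^{O_e}_{\{c,v\}}
+\bigl(F(B_e)-F'(B_e)\bigr)\sum_z\Phi^{O_e}_{\{c,v,z\}}=0,
\]
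where $z$ runs over the vertices outside $[c,v]$ adjacent to neither $c$ nor $v$.
Lemma~\ref{ident} now yields $C_1(G)=C_2(G)$. Using \eqref{factor} once more, this
reads
\begin{equation}\label{claws}
\sum_eF(B_e)\sum_{y<c,\ y\sim c}\Phi^{O_e}_{\{y,c,v\}}
=\sum_eF(B_e)\sum_{y>v,\ y\sim v}\Phi^{O_e}_{\{c,v,y\}}.
\end{equation}

Set $q=0$ in the inner sums. On the left, the path edges force $y=c-1$, leaving
$\Gamma_{[1,c-2]}\otimes\Gamma_Q$ if $c>1$ and zero otherwise. On the right we are
left with $\Gamma_P\otimes\Gamma_{[v+2,n]}$ if $v<n$ and zero otherwise.

Each $F(B_e)$ is nonzero, since $\{c,c+1,v\}$ is a fork. It has nonnegative
coefficients, and its positions lie in $[0,v-c-2]$. Let $q^\nu$ be the lowest power
of $q$ occurring in any $F(B_e)$.

In the coefficient of $q^\nu$ in \eqref{claws}, an edge $e$ contributes positions in
$[c-2,v-4]$ on the left and in $[c-1,v-3]$ on the right. By (a), the left interval
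of one edge never meets the right interval of another.

Choose $e$ such that $q^\nu$ occurs in $F(B_e)$, and let $a\le b$ be the least and
greatest positions in that coefficient. If $c>1$, then position $c-2+a$ occurs on
the left of \eqref{claws} but not on the right. If $v<n$, then position $c-1+b$
occurs on the right but not on the left. Therefore $e=\{1,n\}$, and $G=B_e$ is a
mixed mountain graph.
\end{proof}

\subsection{Deleted edges and further remarks}

\begin{proof}[Proof of Theorem~\ref{thmB}(b)]
Let $G$ be formed by deleting $\{u<u'\}$ from a natural unit interval graph $U$.
Suppose $Y_G$ is symmetric, so that $G$ contains all path edges. Since $U$ has no
forks or coforks, those of $G$ have $u$ and $u'$ as their two leaves.

If $G$ has an exceptional edge, then $\{u-1,u'\}$ or $\{u,u'+1\}$ is an edge of
$U$. In that case $G$ has at least one fork or cofork.

Let $\tau=\{c,u,u'\}$ be a fork. Then $[c,u']$ is a clique of $U$. Consider an
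ordered partition $(L,\tau,R)$.
\begin{itemize}
\item A vertex strictly between $c$ and $u$ makes one descent with $\tau$ if it
lies in $L$, and two if it lies in $R$.
\item A vertex strictly between $u$ and $u'$ makes two descents with $\tau$ if it
lies in $L$, and one if it lies in $R$.
\item A vertex outside $[c,u']$ that is placed on the wrong side forces a further
descent along a path edge.
\end{itemize}
So the lowest power of $q$ in $\Phi^G_\tau$ comes only from
$L=[1,u-1]\setminus\{c\}$, which has position $u-2$.

By the mirror image of this argument, the lowest term for a cofork has position
$u'-2$. Hence $F(G)\ne F'(G)$, contradicting Lemma~\ref{ident}. We conclude that
$G$ has no exceptional edges.
\end{proof}

\begin{remark}\label{limit}
When exceptional edges overlap, their lowest terms can cancel one another. Let $G$
be $K_5$ with $\{1,3\}$ and $\{3,5\}$ removed. Its only fork is $\{2,3,5\}$ and its
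only cofork is $\{1,3,4\}$. They belong to different edges, and both have lowest
term $q\,e_1\otimes e_1$. The failure of symmetry appears only at order $q^2$. We
have no general way to control such cancellations, and this is why
Theorem~\ref{thmB} has hypotheses.
\end{remark}

The definition of $X_G(q)$ extends to directed graphs by counting the arcs
$u\to v$ with $\kappa(u)<\kappa(v)$; see \cite{AP,Ellzey}. Any complete answer to
Question~\ref{ques} must use the absence of directed cycles.

\begin{proposition}
There is an orientation of a simple graph on five vertices whose chromatic
quasisymmetric function is symmetric but not Schur positive, and so not
$e$-positive.
\end{proposition}

\begin{proof}
Take the arcs $u\to v$, $v\to a\to u$, $v\to b\to u$, and $u\to c\to v$. Every
vertex has equal indegree and outdegree. So recoloring the smallest color class
with a new largest color preserves the number of ascents. Hence the coefficient of
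$M_\alpha$ is unchanged when $\alpha$ is rotated.

The vertices $u$ and $v$ are adjacent to all others. So the color classes have
sizes $(3,1,1)$, $(2,1,1,1)$, or $(1,1,1,1,1)$, in some order. Every rearrangement
of these compositions is a rotation, so the function is symmetric.

The monomial $x_1^3x_2x_3$ occurs but $x_1^2x_2^2x_3$ does not. This is impossible
for a Schur positive function, since $(3,1,1)$ dominates $(2,2,1)$.
\end{proof}

\end{document}
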